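\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Chs}{\mathrm{Ch}^{\mathrm{spin}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\view}{view}

\title{Sine process or crystal:\\ local structure of spin representations\\ of the symmetric groups}
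\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a random irreducible component of an outer product of two irreducible spin representations of the symmetric groups, and of the product of an irreducible linear representation with the basic spin representation. We prove that, near almost every position, the parts of the resulting strict partition converge to the discrete sine process. This holds for all limit shapes with one exception in each model: two triangles, respectively a rectangle. In the exceptional cases a periodic crystal can appear instead.
\end{abstract}

The spin representations of the symmetric group $\Sy_n$ can be studied through the \emph{Sergeev algebra} $\A_n$. It is generated by $\Sy_n$ and by odd elements $c_1,\dots,c_n$ which satisfy
\[
c_i^2=1,\qquad c_ic_j=-c_jc_i\quad(i\ne j),\qquad \sigma c_i\sigma^{-1}=c_{\sigma(i)}\quad(\sigma\in\Sy_n).
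\]
Its simple supermodules $V_\nu$ are labelled by the strict partitions $\nu$ of $n$. Up to a Clifford factor they are the irreducible spin representations. The characteristic map sends $V_\nu$ to a positive multiple of the Schur function $Q_\nu$ and turns induction into multiplication. We refer to \cite{WW} for this background. A strict partition will be viewed both as a shifted Young diagram and as the set of its parts.

\medskip

Each supermodule $W$ defines a \emph{random strict partition}: $\PP(\nu)$ is the fraction of $\dim W$ carried by the $\nu$-isotypic component. If the characteristic of $W$ is $F=\sum a_\nu Q_\nu$, then $\PP(\nu)$ is proportional to $a_\nu g^\nu$, where $g^\nu$ counts the standard shifted tableaux of shape $\nu$. The spin Stanley formula of Matsumoto and \'Sniady \cite{MS} gives access to such random diagrams on the macroscopic scale, where each box is invisible. \textbf{We shall describe them on the scale of a single box.}

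\section{Random strict partitions}\label{sec:models}

We consider two ways of producing a spin representation.

\medskip
\noindent\textbf{Model I} (outer product). Here $\lambda,\mu$ are strict partitions with $|\lambda|+|\mu|=n$, the module $W$ is induced from $V_\lambda\boxtimes V_\mu$, and $F$ is proportional to $Q_\lambda Q_\mu$. The law of $\nu$ involves the shifted Littlewood--Richardson coefficients.

\medskip
\noindent\textbf{Model II} (from linear to spin). Here $\mu$ is any Young diagram with $n$ boxes and $W$ is induced from the Specht module of $\Sy_n$ to $\A_n$. In other words, we multiply the Specht module by the basic spin representation. Then $F=\varphi(s_\mu)$, where the homomorphism $\varphi$ doubles the odd power sums and kills the even ones.

\medskip

The \emph{double} $D(\lambda)$ of a strict partition is the Young diagram with Frobenius coordinates $(\lambda_1,\lambda_2,\dots\mid\lambda_1-1,\lambda_2-1,\dots)$. The identity $\varphi(s_{D(\lambda)})=2^{-\ell(\lambda)}Q_\lambda^2$, on which \cite{MS} is based, says that Model II for $D(\lambda)$ coincides with Model I for $(\lambda,\lambda)$.

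Put $N=\sqrt{2n}$ and let $n\to\infty$. We assume throughout that the rows and columns of $\lambda,\mu$ have length $O(N)$ and that these diagrams have limit shapes. We encode the limit shapes by Kerov's transition measures \cite{Biane}, dilated by $1/N$.
\begin{itemize}
\item In Model I the dilated transition measures of $D(\lambda)$ and $D(\mu)$ converge to $\fa$ and $\fb$. We assume that neither is a point mass, that is, both $|\lambda|$ and $|\mu|$ are of order $n$.
\item In Model II the dilated transition measure of $\mu$ converges to $\fa$, and $\fb$ is the reflection of $\fa$ about $0$.
\end{itemize}
We call the limit shapes \emph{exceptional} if each of $\fa,\fb$ is supported on two points. In Model I this means that both limit shapes are triangles. In Model II it means that the limit shape is a rectangle.

Let $\fm=\fa\boxplus\fb$ be the free convolution and $G(z)=\int(z-u)^{-1}\fm(du)$ its Cauchy transform. For almost every $u>0$ we define
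\[
\rho(u)=-\frac1\pi\arg G(u+i0)\in[0,1].
\]
This will be the density of the parts of $\nu$ near the position $Nu$.

\section{Local limit theorems}

\subsection{Known local limits}

The \emph{discrete sine process} of density $\rho$ is the random subset of $\mathbb Z$ which contains a given finite set $Z$ with probability
\[
\sS_\rho[Z]=\det\big[\sS_\rho(x-y)\big]_{x,y\in Z},\qquad
\sS_\rho(x)=\frac{\sin\pi\rho x}{\pi x},\quad \sS_\rho(0)=\rho .
\]
Borodin, Okounkov and Olshanski \cite{BOO} found it in the bulk of the Plancherel measure. For strict partitions, local limits are available for the shifted Schur measures and processes, thanks to their Pfaffian correlation functions \cite{Mat05,Vuletic}. No such structure is known in Models I and II. The general theory of random strict partitions \cite{MS2} provides limit shapes and global Gaussian fluctuations.

For tensor products of two irreducible representations of the unitary group, the sine limit was conjectured by Gorin \cite{Gorin} and by Gorin and Petrov \cite{GP}. These papers prove it after a further restriction to a smaller unitary group, respectively when one factor is a special character. Ahn \cite{Ahn} treated the edge for products of sufficiently many factors, and Che and Landon \cite{CL} treated the bulk for sums of random matrices. We know of no published local limit theorem for general shapes in either of our models.

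\subsection{The main result: sine process or crystal}

\begin{theorem}[The main result]\label{thm:main}
In Model I or II, suppose that the limit shapes are not exceptional. Then for every finite nonempty set $Z\subset\mathbb Z$
\[
\lim_{n\to\infty}\int_0^\infty\Big|\,\PP\big(\lfloor Nu\rfloor+Z\subset\nu\big)-\sS_{\rho(u)}[Z]\,\Big|\,du=0 .
\]
\end{theorem}

Thus the local limit is the sine process at all but $o(\sqrt n)$ positions. No regularity of the limit shapes is required, and nothing is assumed about the fine structure of $\lambda$ and $\mu$. The exception cannot be removed. Let $\delta_k=(k,k-1,\dots,1)$.

\begin{proposition}\label{prop:crystal}
Suppose that $\lambda,\mu$ differ from $\delta_k,\delta_l$ by $o(\sqrt n)$ boxes (Model I), or that $\mu$ differs from the $k\times l$ rectangle by $o(\sqrt n)$ boxes (Model II). Then, apart from $o(\sqrt n)$ sites, the parts of $\nu$ between $|k-l|$ and $k+l$ are exactly the integers of one fixed parity. In particular, the conclusion of Theorem~\ref{thm:main} fails.
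\end{proposition}

\begin{proof}
Without the perturbation, $F$ is a multiple of a single function $Q_\kappa$. Namely, $\kappa=\delta_k+\delta_l$ in Model I and $\kappa=(k+l-1,k+l-3,\dots,|k-l|+1)$ in Model II; see \cite{Worley,BK,Bess}. Removing and adding a box correspond to $\partial/\partial p_1$ and to multiplication by $p_1$. Both preserve positivity in the Schur basis and in the $Q$-basis. So after the perturbation, by the Leibniz rule, each $Q_\nu$ which occurs in $F$ also occurs in $p_1^{\,i}(\partial/\partial p_1)^jQ_\kappa$ with $i+j=o(\sqrt n)$. Each box affects at most two sites. Finally, the sine process of density $1/2$ occupies two given adjacent sites with probability $1/4-1/\pi^2>0$.
\end{proof}

The proof of Theorem~\ref{thm:main} takes up Sections \ref{sec:shape}--\ref{sec:proof} and uses only macroscopic information. We construct a reversible way of moving one box of $\nu$ and compute its rates by free probability. Reversibility then forces a certain hopping energy to be maximal, and this characterizes the sine process. In the exceptional case the argument breaks down because the box may be put back at the place where it was taken, without being seen by the limit.

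Deducing local equilibrium from a macroscopic estimate is an idea of Guo, Papanicolaou and Varadhan \cite{GPV}. Our ergodicity argument follows the pattern of Shnirelman's theorem \cite{Shn}. A different soft route to universality for random matrices, through loop equations, is due to Bourgade and Huang \cite{BH}. First we give two applications.

\subsection{Application: frequencies of patterns}

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, in probability,
\[
\frac1N\,\#\{x: x+Z\subset\nu\}\longrightarrow\int_0^\infty \sS_{\rho(u)}[Z]\,du .
\]
In particular, the number of removable boxes of $\nu$, divided by $N$, converges in probability to $\int_0^\infty\big(\rho-\rho^2+\pi^{-2}\sin^2\pi\rho\big)\,du$.
\end{corollary}

\begin{proof}
Up to $O(r/N)$, we may replace the indicator of $x+Z\subset\nu$ by its average over $r$ consecutive values of $x$. Apply the theorem to the sets $Z\cup(Z+j)$ and their translates. The mean square deviation of this average from $\sS_{\rho(u)}[Z]$ converges in $L^1(du)$ to its variance under the sine process. That variance tends to $0$ as $r\to\infty$, since $\sS_\rho(x)\to0$ as $x\to\infty$. For the last claim use $Z=\{0\}$ and $Z=\{-1,0\}$.
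\end{proof}

\subsection{Application: three factors never crystallize}

\begin{corollary}
Consider an outer product of a fixed number $r\ge3$ of simple supermodules. Suppose that each factor satisfies the assumptions of Model I, with limit measures $\fa_1,\dots,\fa_r$. Then the conclusion of Theorem~\ref{thm:main} holds with $\fm=\fa_1\boxplus\dots\boxplus\fa_r$, without any exception.
\end{corollary}

\begin{proof}
Condition on a random component of the product of the first $r-1$ factors. By Lemma~\ref{lem:shape} below, its limit measure is $\fa_1\boxplus\dots\boxplus\fa_{r-1}$ in probability. The free cumulants of a symmetric measure satisfy $R_4\ge-R_2^2$, with equality for the two-point measures. Since free cumulants add, the inequality is strict for this convolution. Now apply the theorem, which holds along every sequence of diagrams with the given limit shapes.
\end{proof}

\subsection{Towards the melting point}

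Our results leave three questions open. Theorem~\ref{thm:main} does not treat an individually prescribed position. It says nothing about the smallest and the largest parts of $\nu$. Finally, there is a gap between the perturbations by $o(\sqrt n)$ boxes, which preserve the crystal, and the macroscopic ones, which melt it. We expect the transition to occur at $\sqrt n$ boxes, measured from the nearest staircases or rectangle, but we do not prove this.

\section{The limit shape in terms of characters}\label{sec:shape}

A site $x\ge1$ is \emph{addable} for $\nu$ if $x\notin\nu$ and either $x=1$ or $x-1\in\nu$. Adding the corresponding box gives the strict partition $\nu+x$, which has the part $x$ in place of $x-1$. The inverse operation, at a \emph{removable} site $y$, gives $\nu-y$. For $|\nu|=n$ the transition and cotransition probabilities are
\[
p_x(\nu)=\frac{2^{1-\delta_{x,1}}\,g^{\nu+x}}{(n+1)\,g^\nu},\qquad q_y(\nu)=\frac{g^{\nu-y}}{g^\nu}.
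\]
Put $\xi_x=\sqrt{x(x-1)}$ and $\Phi_\nu(w)=\prod_{k\in\nu}(w-\xi_k^2)/(w-\xi_{k+1}^2)$. Schur's formula for $g^\nu$ gives the partial fraction expansions \cite{Petrov}
\begin{equation}\label{eq:petrov}
\frac{\Phi_\nu(w)}{w}=\sum_x\frac{p_x(\nu)}{w-\xi_x^2},\qquad
\frac1{\Phi_\nu(w)}=1-2n\sum_y\frac{q_y(\nu)}{w-\xi_y^2}.
\end{equation}
Comparing residues, we find that if $\nu'=\nu+x-y$ is a strict partition different from $\nu$, then
\begin{equation}\label{eq:stable}
\frac{p_x(\nu)}{p_x(\nu-y)}=\frac{(x-y)^2}{(x-y)^2-1}\cdot\frac{(x+y-1)^2}{(x+y-1)^2-1}=1+O\big(|x-y|^{-2}\big).
\end{equation}

Let $\fm^+_\nu$ give mass $p_x(\nu)/2$ to each of the points $\pm\xi_x/N$, and define $\fm^-_\nu$ in the same way from $q_y(\nu)$. By \eqref{eq:petrov}, $\fm_\nu^+$ has Cauchy transform $G_\nu(z)=\Phi_\nu(N^2z^2)/z$, and $\fm^-_\nu$ has Cauchy transform $z-1/G_\nu(z)$. The transition measure of $D(\nu)$ has Cauchy transform $\Phi_\nu(z(z-1))/z$, see \cite{Mat18}. After dilation it therefore has the same limit as $\fm_\nu^+$.

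For a partition $\pi$ of $k$, the \emph{normalized character} $\Ch_\pi(\mu)$ is the character ratio of $\mu$ at the cycle type $\pi$, multiplied by $|\mu|(|\mu|-1)\cdots(|\mu|-k+1)$. For $\pi$ with odd parts, $\Chs_\pi(\lambda)$ is defined in the same way from the spin character ratio, with an extra factor $2^{(k-\ell(\pi))/2}$. The spin Stanley formula \cite{MS} reads
\[
\Chs_\pi(\lambda)=\sum_{\substack{\sigma_1,\sigma_2\in\Sy_k\\ \sigma_1\sigma_2=\pi}}2^{-|\sigma_1\vee\sigma_2|}\,(-1)^{\sigma_1}\,\mathcal N_{\sigma_1,\sigma_2}\big(D(\lambda)\big).
\]
Here $|\sigma_1\vee\sigma_2|$ is the number of orbits of $\langle\sigma_1,\sigma_2\rangle$. The number $\mathcal N_{\sigma_1,\sigma_2}$ counts the ways of assigning columns to the cycles of $\sigma_1$ and rows to the cycles of $\sigma_2$, so that intersecting cycles determine a box of the diagram. Without the power of $2$, the same sum computes $\Ch_\pi$ \cite{FS}.

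The permutations $\sigma_1,\sigma_2$ have at most $k+\ell(\pi)$ cycles together, and equality forces both to preserve each cycle of $\pi$. For one cycle the leading term is a free cumulant $R_{k+1}$ of the transition measure \cite{Biane}. Hence, uniformly over diagrams with rows and columns of length $O(N)$,
\begin{equation}\label{eq:factor}
\begin{aligned}
\Ch_\pi(\mu)&=\prod_iR_{\pi_i+1}(\mu)+O\big(N^{k+\ell(\pi)-1}\big),\\
\Chs_\pi(\lambda)&=\prod_i\tfrac12R_{\pi_i+1}\big(D(\lambda)\big)+O\big(N^{k+\ell(\pi)-1}\big).
\end{aligned}
\end{equation}

Write $\fm^+=\fm$, and let $\fm^-$ be the measure with Cauchy transform $z-1/G(z)$.

\begin{lemma}\label{lem:shape}
In both models there is a constant $C$ such that $\nu_1+1<CN$ almost surely. The measures $\fm^\pm_\nu$ converge in probability to $\fm^\pm$. The functions $u\mapsto\PP(\lfloor Nu\rfloor\in\nu)$ converge to $\rho$ weak-$*$ in $L^\infty(0,\infty)$.
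\end{lemma}

\begin{proof}
The degree of $F$ in a single variable is $O(N)$, which gives the first claim.

Put $\partial_\pi=\prod_i(\pi_i/2)\,\partial/\partial p_{\pi_i}$, where $p_1,p_3,\dots$ are the power sums. By the Frobenius formula, $\Chs_\pi(\nu)$ is the value of $\partial_\pi Q_\nu/Q_\nu$ at $p_1=1/2$, $p_3=p_5=\dots=0$. So $\E\,\Chs_\pi(\nu)$ is the value of $\partial_\pi F/F$ at the same point. It equals
\[
\sum_{J\subset[\ell(\pi)]}\Chs_{(\pi_i:\,i\in J)}(\lambda)\,\Chs_{(\pi_i:\,i\notin J)}(\mu)\quad\text{in Model I},\qquad \Ch_\pi(\mu)\quad\text{in Model II}.
\]
Take $\pi=(k)$ and $\pi=(k,k)$ with $k$ odd, and use \eqref{eq:factor}. It follows that $R_{k+1}(\fm^+_\nu)$ converges in $L^2$ to $R_{k+1}(\fa)+R_{k+1}(\fb)$. The odd free cumulants of $\fm_\nu^+$ and of $\fm$ vanish. Thus $G_\nu\to G$ in probability, which proves the second claim.

On $(0,\infty)$, the boundary value of the bounded harmonic function $-\frac1\pi\arg G_\nu$ is the indicator of $\bigcup_{k\in\nu}(\xi_k/N,\xi_{k+1}/N)$. Convergence of these Poisson integrals gives the last claim.
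\end{proof}

On $(0,\infty)$, the absolutely continuous parts of $\fm^+$ and $\fm^-$ have densities $d^+=-\frac1\pi\im G(u+i0)$ and $d^-=\frac1\pi\im\big(1/G(u+i0)\big)$. Consequently
\begin{equation}\label{eq:dd}
\sqrt{d^+(u)\,d^-(u)}=\frac{\sin\pi\rho(u)}{\pi}\qquad\text{for almost every }u>0.
\end{equation}
We call $\Omega=\{u\in\mathbb R: G(u+i0)\text{ exists and is not real}\}$ the \emph{bulk}.

\section{Jucys--Murphy elements in terms of free probability}\label{sec:JM}

We let $\A_{n+1}$ act on the letters $0,1,\dots,n$ and $\A_{n-1}$ on $1,\dots,n-1$. With $s_{ij}$ the transposition of $i$ and $j$, put
\[
t_{ij}=s_{ij}+c_js_{ij}c_j,\qquad X=\sum_{i=1}^nt_{0i},\qquad J_i=\sum_{1\le j\le n,\ j\ne i}t_{ij}.
\]
These elements are self-adjoint. The element $X$ commutes with $\A_n$ and anticommutes with $c_0$. The element $J_i$ anticommutes with $c_i$ and commutes with the other $c_j$. Let $z_\nu$ be the even central idempotent which corresponds to $\nu$.

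In both models $W=\A_n\otimes_\B V$, with an invariant inner product. In Model I the algebra $\B$ is generated by $c_1,\dots,c_n$ and the permutations which preserve $\Lambda=\{1,\dots,|\lambda|\}$, and $V=V_\lambda\boxtimes V_\mu$. In Model II, $\B=\mathbb C\Sy_n$ and $V$ is the Specht module. We use two algebras of (ungraded) endomorphisms,
\[
\mathcal M^+=\End_{\A_{n+1}}\big(\A_{n+1}\otimes_{\A_n}W\big),\qquad \mathcal M^-=\End_{\A_{n-1}}(W).
\]
Their normalized traces are $\tau^\pm$, and $\|\cdot\|$ denotes the corresponding $L^2$-norms. The idempotents $z_\nu$ with $|\nu|=n$ act on $W$ and so belong to both algebras.

Let $H\in\mathcal M^+$ be right multiplication by $X/N$, and let $J=J_n/N\in\mathcal M^-$. The projections $e^+_{\nu,x}=z_{\nu+x}z_\nu\in\mathcal M^+$ and $e^-_{\nu,y}=z_{\nu-y}z_\nu\in\mathcal M^-$ form partitions of unity, and they commute with $H$ and $J$, respectively. By the branching rule and the known eigenvalues of the Jucys--Murphy elements \cite{WW}, $H^2=\xi_x^2/N^2$ on the range of $e^+_{\nu,x}$, and
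\begin{equation}\label{eq:spectral}
\begin{aligned}
\tau^+\big(e^+_{\nu,x}f(H)\big)&=\sP^+(\nu,x)\,\big(f(\xi_x/N)+f(-\xi_x/N)\big),& \sP^+(\nu,x)&:=\tfrac12\PP(\nu)p_x(\nu),\\
\tau^-\big(e^-_{\nu,y}f(J)\big)&=\sP^-(\nu,y)\,\big(f(\xi_y/N)+f(-\xi_y/N)\big),& \sP^-(\nu,y)&:=\tfrac12\PP(\nu)q_y(\nu).
\end{aligned}
\end{equation}
The two signs have equal weight because of the anticommutation with $c_0$ and $c_n$.

\subsection{From restriction to induction}

For $Y\in\mathcal M^-$ we define $\widehat Y\in\mathcal M^+$ by
\[
\widehat Y(g\otimes w)=\frac1N\sum_r g\,rs_{0n}r^{-1}\otimes rYr^{-1}w ,
\]
where $r$ runs over the $2n$ coset representatives $s_{in}$ and $c_is_{in}$ (with $s_{nn}=1$) of $\A_{n-1}$ in $\A_n$. This is well defined because $s_{0n}$ and $Y$ commute with $\A_{n-1}$. Clearly $\widehat1=H$ and $\widehat{z_\nu Yz_{\nu'}}=z_\nu\widehat Yz_{\nu'}$.

\begin{lemma}\label{lem:hat}
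\begin{enumerate}
\item[(i)] For $Y\in\mathcal M^-$ and any linear combination $\zeta$ of the $z_\nu$, we have $\|\widehat Y+\zeta\|^2=\|Y\|^2+\|\zeta\|^2$.
\item[(ii)] $\widehat{J^k}\,H=\widehat{J^{k+1}}+\zeta_k$, where $\zeta_k$ acts on $z_\nu W$ as the $k$-th moment of $\fm^-_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The normalized trace of an element of $\mathcal M^+$ equals that of its compression to $1\otimes W$. The identity and the elements $rs_{0n}r^{-1}$ lie in distinct cosets of $\A_n$, so they give orthogonal subspaces. Since $N^2=2n$, the claim follows.

(ii) The operator $\widehat{J^k}$ is right multiplication by $N^{-k-1}E_k$, where $E_k=\sum_i(s_{0i}J_i^k+c_is_{0i}J_i^kc_i)$. From $s_{0i}Xs_{0i}=J_i+t_{i0}$ we get $Xs_{0i}=s_{0i}J_i+1+c_ic_0$. Multiply on the right by $J_i^k$, add the conjugate by $c_i$, and sum over $i$. The result is
\[
XE_k-E_{k+1}=\begin{cases}2\sum_iJ_i^k&\text{for even }k,\\ -2c_0\sum_ic_iJ_i^k&\text{for odd }k.\end{cases}
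\]
For even $k$ this element is central in $\A_n$, and \eqref{eq:spectral} gives its value. For odd $k$, the odd element $\sum_ic_iJ_i^k$ commutes with $\Sy_n$ and anticommutes with each $c_j$. Hence it anticommutes with itself and its square is zero. Being skew-adjoint, it vanishes.
\end{proof}

Each model comes with an orthogonal projection $\Pi\in\mathcal M^-$. In Model I its range is the sum of the subspaces $\sigma\otimes V$ with $\sigma\in\Sy_n$ and $\sigma^{-1}(n)\in\Lambda$. In Model II its range is the sum of the subspaces $c_{i_1}\cdots c_{i_j}\otimes V$ with $i_1<\dots<i_j<n$. Put
\[
A=\widehat\Pi,\qquad B=H-A.
\]
On $\A_{n+1}\otimes_\B V$, the operator $A$ is right multiplication by $\frac1N\sum_{i\in\Lambda}t_{0i}$ in Model I, and by $\frac1N\sum_{i=1}^ns_{0i}$ in Model II. These are Jucys--Murphy elements for $\lambda$ and $\mu$, respectively. So $A$ is self-adjoint and uniformly bounded, and its law converges to $\fa$. Likewise the law of $B$ converges to $\fb$; in Model II we use $c_is_{0i}c_i=-c_0s_{0i}c_0$.

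\subsection{Asymptotic freeness}

The next proof adapts Biane's expansion \cite{Biane}. The leading terms are the minimal star factorizations described by Irving and Rattan \cite{IR}.

\begin{lemma}\label{lem:free}
The operators $A$ and $B$ are asymptotically free.
\end{lemma}

\begin{proof}
Let $\chi$ be the normalized character of $V$, extended by zero to the monomials outside $\B$. A mixed moment of length $k$ equals $N^{-k}\sum\chi(u_1\cdots u_k)$, summed over sequences of letters $i_1,\dots,i_k$. Each position $j$ has a colour, $A$ or $B$. In Model I, $u_j=t_{0i_j}$, and $i_j\in\Lambda$ exactly when the colour is $A$. In Model II, $u_j$ is $s_{0i_j}$ or $c_{i_j}s_{0i_j}c_{i_j}$, according to the colour.

Only sequences for which $\sigma=s_{0i_1}\cdots s_{0i_k}$ fixes $0$ contribute. Suppose that $m$ distinct letters occur, and that $\sigma$ has cycle type $\pi$ on them, with $\ell$ cycles. We collect into one \emph{pattern} the sequences which differ by a relabelling (preserving $\Lambda$ in Model I).

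In Model II a pattern contributes $0$ or $\pm\Ch_\pi(\mu)$. In Model I write $t_{0i}=c_0\gamma_{0i}$, where $\gamma_{ij}=(c_i-c_j)s_{ij}$. The elements $\gamma_{ij}/\sqrt2$ anticommute with all Clifford generators and generate a double cover of the symmetric group. So a pattern contributes $0$ unless $\sigma$ preserves $\Lambda$ and all parts of $\pi$ are odd. In that case it contributes
\[
\pm2^{(k-m+\ell)/2}\,\Chs_{\pi'}(\lambda)\,\Chs_{\pi''}(\mu),
\]
where $\pi',\pi''$ are the cycle types inside and outside $\Lambda$. By \eqref{eq:factor}, the contribution is $O(N^{m+\ell})$ in both models.

Multiply the transpositions from left to right. Each step joins two cycles or splits one, and the number of cycles goes from $m+1$ to $\ell+1$. The first occurrence of a letter is a join. Hence $k\ge m+\ell$, with equality exactly when every repeated occurrence is a split. In that case the cycle through $0$ behaves as a stack. A new letter is pushed onto it. A repeated letter must be on the stack; it is removed together with the letters above it, and they form a cycle which is never touched again.

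The patterns which survive in the limit are therefore indexed by the non-crossing partitions of the $k$ positions without singletons. A block of size $r+1$ reads $j_1j_2\cdots j_rj_1$ and produces an $r$-cycle. Different blocks use different letters.

Consider a block which is an interval. It must be monochromatic. In Model I this holds because $\sigma$ preserves $\Lambda$. In Model II, different colours at the two occurrences of $j_1$ would give a cycle with an odd number of sign changes. With equal colours at $j_1$, the product over the block is the conjugate of an $r$-cycle by the product of the $c_j$ over the letters of colour $B$. This is a plain permutation only if all colours agree.

The product over a monochromatic interval block with a nonzero contribution is an even element which involves only $j_1,\dots,j_r$. It is a multiple of the standard lift of an $r$-cycle, with a sign that depends only on $r$ and on the colour. It commutes with all other factors, so we may pull it out and repeat.

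Together with \eqref{eq:factor}, this shows that the mixed moment converges to a sum over non-crossing partitions with monochromatic blocks. Each partition is weighted by a product of numbers that depend only on the sizes and colours of its blocks. Thus all mixed free cumulants vanish in the limit.
\end{proof}

\section{Ergodicity of free sums}\label{sec:ergodic}

Let $a,b$ be free self-adjoint elements of a tracial von Neumann algebra, with laws $\fa,\fb$. They are centered, bounded and nonzero. Put $h=a+b$. For a self-adjoint element $y$ let $\Theta_y$ be the positive measure on $\mathbb R^2$ given by
\[
\int f(u)g(u')\,d\Theta_y=\tau\big(f(h)\,y\,g(h)\,y\big).
\]
If $y=f(h)+y^\circ$ with $y^\circ$ orthogonal to all functions of $h$, then $\Theta_y$ is the sum of $\Theta_{y^\circ}$ and the measure $f^2\fm$ placed on the diagonal. Let $a_k(h)$ be the conditional expectation of $a^k$ given $h$, and put
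\[
y_k=a^k-a_k(h),\qquad v=a_2-a_1^2 .
\]

\begin{proposition}\label{prop:ergodic}
\begin{enumerate}
\item[(i)] $\Theta_{y_k}\{u=u'\}=0$ for each $k$.
\item[(ii)] $v>0$ almost everywhere on $\Omega$, and $v=0$ almost everywhere for the singular part of $\fm$.
\item[(iii)] If the limit shapes are not exceptional, then $\Theta_{y_1}\{u=-u'\}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G_a,G_b$ be the Cauchy transforms of $\fa,\fb$. By subordination \cite{Voi,Biane2} there are analytic self-maps $\omega_1,\omega_2$ of the upper half-plane, equal to $z+O(1/z)$ near infinity, such that
\[
G=G_a\circ\omega_1=G_b\circ\omega_2,\qquad\omega_1+\omega_2=z+1/G .
\]
We extend them to the lower half-plane by conjugation. Write $1/G_a(\omega)=\omega-\int(\omega-x)^{-1}\sigma_1(dx)$, and define $\sigma_2$ from $b$ in the same way. These measures are nonzero and compactly supported, and $\sigma_1$ is a point mass exactly when $\fa$ is supported on two points.

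Fix nonreal $z,z'$. A prime will denote evaluation at $z'$. Put
\[
\theta_j=\int\frac{\sigma_j(dx)}{(\omega_j-x)(\omega_j'-x)} .
\]
The subordination equations give
\begin{equation}\label{eq:diff}
\omega_2-\omega_2'=z-z'+\theta_1(\omega_1-\omega_1'),\qquad \omega_1-\omega_1'=z-z'+\theta_2(\omega_2-\omega_2').
\end{equation}
For $z'=\bar z$ this yields $0<\theta_1\theta_2<1$. By the Cauchy--Schwarz inequality, $|\theta_1\theta_2|<1$ in general.

\medskip
\emph{A formula with two resolvents.} Let $\sR=(z-h)^{-1}$ and $r=(\omega_1-a)^{-1}$. For a polynomial $f$ write $[f]=\tau(r\,f(a)\,r')$. We claim that
\begin{equation}\label{eq:two}
\tau\big(\sR\,f(a)\,\sR'\,g(a)\big)=[fg]+[f]\,[g]\,\frac{\theta_2}{GG'(1-\theta_1\theta_2)} .
\end{equation}
By analyticity we may take $|z|,|z'|$ large. Following Haagerup \cite{Haa}, write $r=G(1+\alpha)$ and $(\omega_2-b)^{-1}=G(1+\beta)$. Then $\alpha,\beta$ are centered, $\tau(\alpha\alpha')=\theta_1$ and $\tau(\beta\beta')=\theta_2$. From $z-h=(\omega_1-a)+(\omega_2-b)-1/G$ we obtain
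\[
\sR=G(1+\beta)(1-\alpha\beta)^{-1}(1+\alpha)=r+r\,\Xi\,r,\qquad \Xi=\frac1G\sum_{k\ge0}\beta(\alpha\beta)^k .
\]
Substitute this into the left-hand side of \eqref{eq:two}. By freeness, the terms with exactly one of $\Xi,\Xi'$ vanish. In the term with both, the factors $rf(a)r'$ and $r'g(a)r$ may be replaced by their traces. Finally, $\tau(\Xi\Xi')=(GG')^{-1}\sum_k\theta_2^{k+1}\theta_1^k$. This proves \eqref{eq:two}.

\medskip
(i) Take $z=u+i\eta$ and $z'=\bar z$. Then $\langle f\rangle_z=[f]/[1]$ is the mean of $f$ under a probability measure on the support of $\fa$. Let $\Var_z$ be the corresponding variance. Formula \eqref{eq:two} gives
\begin{equation}\label{eq:var}
\begin{aligned}
\tau\big(\sR\sR^*f(a)\big)&=\langle f\rangle_z\,\tau(\sR\sR^*),\\
\tau\big(\sR f(a)\sR^*f(a)\big)&=[1]\Var_z(f)+\langle f\rangle_z^2\,\tau(\sR\sR^*).
\end{aligned}
\end{equation}
We have $[1]=|G|^2(1+\theta_1)$, $\big[|\omega_1-x|^2\big]=1$ and $[\omega_1-x]=\bar G$. Hence
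\begin{equation}\label{eq:varx}
\Var_z(x)=\frac{\theta_1}{|G|^2(1+\theta_1)^2},\qquad [1]\Var_z(x)=\frac{\theta_1}{1+\theta_1}.
\end{equation}
Take $f(x)=x^k$, multiply the second identity in \eqref{eq:var} by $\eta/\pi$, and integrate over $u\in\mathbb R$. The left-hand side becomes
\[
\int\frac{2i\eta}{u'-u+2i\eta}\,d\Theta_{a^k}(u,u'),
\]
which tends to $\Theta_{a^k}\{u=u'\}$ as $\eta\to0$.

On the right, $f$ is Lipschitz on the support of $\fa$, so $[1]\Var_z(f)=O(\min(1,\theta_1))$ by \eqref{eq:varx}. Also $\theta_1=O(u^{-2})$ for large $|u|$. The first term therefore contributes $O(\eta)$. By the first identity in \eqref{eq:var}, $\langle x^k\rangle_z$ is the average of $a_k$ with the weight $|z-s|^{-2}\fm(ds)$. By Jensen's inequality the second term contributes at most $\int a_k^2\,d\fm$. Thus $\Theta_{a^k}\{u=u'\}\le\int a_k^2\,d\fm$, which is (i).

\medskip
(ii) By Fatou's theorem for ratios of Poisson integrals, $\langle x^k\rangle_{u+i\eta}\to a_k(u)$ for $\fm$-almost every $u$. So $v(u)$ is the limit of the first expression in \eqref{eq:varx}. Almost everywhere for the singular part of $\fm$ we have $|G|\to\infty$, hence $v=0$.

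At almost every $u\in\Omega$ the functions $\omega_j$ have finite limits, and $\im\omega_1+\im\omega_2=\im(1/G)>0$ there. If $\im\omega_1>0$, then $\theta_1$ has a finite positive limit, and \eqref{eq:diff} gives $\im\omega_2=\theta_1\im\omega_1>0$. The same holds with the indices exchanged. So both limits are nonreal, and $v(u)>0$.

\medskip
(iii) The marginals of $\Theta_{y_1}$ equal $v\,\fm$. By (ii), the restriction of $\Theta_{y_1}$ to $\{u=-u'\}$ has the form $\gamma(u)\,du$ and is carried by $\Omega$. The measure $\fm$ is symmetric. So for almost every $u\in\Omega$ the functions $\omega_j$ have finite nonreal limits at both $u$ and $-u$. Fix such a $u\ne0$, and let $z=u\pm i\eta$ and $z'=-u\pm i\eta$, with any choice of the two signs. Then $\theta_1,\theta_2$ have finite limits as $\eta\to0$.

Suppose that $\theta_1\theta_2=1$ in the limit. By \eqref{eq:diff},
\[
(1-\theta_1\theta_2)(\omega_1-\omega_1')=(1+\theta_2)(z-z'),
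\]
so $\theta_1=\theta_2=-1$. Moreover, equality must hold in the Cauchy--Schwarz inequality for both $\theta_1$ and $\theta_2$. Since the limit shapes are not exceptional, some $\sigma_j$ has at least two points in its support. The function $(\overline{\omega_j'}-x)/(\omega_j-x)$ takes the same value at these two points, so $\overline{\omega_j'}=\omega_j$. Then $\theta_j>0$, a contradiction.

Thus, by \eqref{eq:two}, $\tau(\sR a\sR'a)$ stays bounded for all four choices of signs. Therefore
\[
\int\frac{\eta}{(s-u)^2+\eta^2}\cdot\frac{\eta}{(s'+u)^2+\eta^2}\,d\Theta_a(s,s')
\]
stays bounded. This integral is at least $(4\eta^2)^{-1}\int_{u-\eta}^{u+\eta}\gamma$. Hence $\gamma=0$ at almost every point.
\end{proof}

\section{Moving a single box}\label{sec:move}

From now on the limit shapes are not exceptional. For distinct strict partitions $\nu,\nu'$ of $n$ we define
\begin{equation}\label{eq:T}
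\sT(\nu,\nu')=\|z_{\nu'}Az_\nu\|^2=\|z_{\nu'}\Pi z_\nu\|^2 .
\end{equation}
The two norms agree by Lemma~\ref{lem:hat}(i). The measure $\sT$ is symmetric and has total mass at most $1$. Since $\Pi$ commutes with $\A_{n-1}$, it is carried by pairs of the form $\nu'=\nu+x-y$. Its two marginals
\[
\sT^+(\nu,x)=\sum_y\sT(\nu,\nu+x-y),\qquad \sT^-(\nu,y)=\sum_x\sT(\nu,\nu+x-y)
\]
record where the box arrives and where it departs. The next result says that the box travels far, and that both marginals differ from $\sP^\pm$ only by a macroscopic factor.

\begin{proposition}\label{prop:move}
\begin{enumerate}
\item[(i)] For each fixed $L$, the $\sT$-mass of the pairs with $|x-y|\le L$ tends to $0$.
\item[(ii)] For each $\varepsilon>0$ there are polynomials $f^\pm$ such that
\[
\limsup_{n\to\infty}\sum_{\nu,x}\big|\sT^\pm(\nu,x)-f^\pm(x/N)\,\sP^\pm(\nu,x)\big|\le\varepsilon .
\]
As $\varepsilon\to0$, the polynomials $f^+$ can be chosen to converge to $v(u)+v(-u)$ in $L^1(\fm)$.
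\end{enumerate}
\end{proposition}

\begin{proof}
For self-adjoint $Y\in\mathcal M^+$ define $\Theta^n_Y$ from $H$ and $\tau^+$, as in Section~\ref{sec:ergodic}. For a Borel set $E$, the number $\Theta^n_Y(E)^{1/2}$ is the norm of an orthogonal projection of $Y$. If $Y$ is a fixed polynomial in $A$ and $H$, and $y$ is the same polynomial in $a$ and $h$, then $\Theta^n_Y\to\Theta_y$ weakly by Lemma~\ref{lem:free}. In particular $\limsup\Theta^n_Y(E)\le\Theta_y(E)$ for closed $E$.

Choose real polynomials $f_1,f_2$ within $\varepsilon\le1$ of $a_1,a_2$ in $L^2(\fm)$. Put $A_0=\sum_\nu z_\nu Az_\nu$ and $\Pi_0=\sum_\nu z_\nu\Pi z_\nu$, so that $\widehat{\Pi_0}=A_0$.

The operator $A_0-f_1(H)$ is the orthogonal projection of $A-f_1(H)$ onto the commutant of the $z_\nu$ in $\mathcal M^+$. Each element of this commutant commutes with all $e^+_{\nu,x}$, hence with $H^2$. By Proposition~\ref{prop:ergodic}(i) and (iii),
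\begin{equation}\label{eq:QE}
\limsup\|A_0-f_1(H)\|^2\le\Theta_{a-f_1(h)}\{u=\pm u'\}=\int(a_1-f_1)^2\,d\fm\le\varepsilon^2 .
\end{equation}

(i) For $\nu'=\nu+x-y$ we have $z_{\nu'}Az_\nu=e^+_{\nu',y}Ae^+_{\nu,x}$. Fix $\delta>0$. For large $n$, the mass in question is at most $\Theta^n_{A-A_0}(E_\delta)$, where $E_\delta=\{(u,u'):\,\big||u|-|u'|\big|\le\delta\}$. Write $A-A_0=(A-f_1(H))-(A_0-f_1(H))$. The upper limit of the square root of this mass is then at most $\Theta_{a-f_1(h)}(E_\delta)^{1/2}+\varepsilon$. As $\delta\to0$, this tends to a number not exceeding $2\varepsilon$.

\medskip
(ii) The first expression in \eqref{eq:T} gives
\[
\sT^+(\nu,x)=\tau^+\big(e^+_{\nu,x}(A-A_0)^2\big)=\tau^+\big(e^+_{\nu,x}(A^2-A_0^2)\big).
\]
Let $Y=A^2-f_2(H)$. For a suitable choice of signs, $\sum|\tau^+(e^+_{\nu,x}Y)|$ is the inner product of $Y$ with $\sum\pm e^+_{\nu,x}$. The latter is a unit vector which commutes with $H$. So the sum is at most $\Theta^n_Y\{u=u'\}^{1/2}$, which is at most $\varepsilon+o(1)$ by Proposition~\ref{prop:ergodic}(i). By \eqref{eq:QE}, the $L^1$-norm of $A_0^2-f_1(H)^2$ is $O(\varepsilon)+o(1)$. In view of \eqref{eq:spectral}, the claim for $\sT^+$ holds, with $O(\varepsilon)$ in place of $\varepsilon$, for
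\[
f^+(u)=(f_2-f_1^2)(u)+(f_2-f_1^2)(-u).
\]

The second expression in \eqref{eq:T}, together with $\Pi^2=\Pi$, gives
\[
\sT^-(\nu,y)=\tau^-\big(e^-_{\nu,y}(\Pi-\Pi_0)^2\big)=\tau^-\big(e^-_{\nu,y}(\Pi_0-\Pi_0^2)\big).
\]
By Lemma~\ref{lem:hat}(ii) and induction on the degree, $f_1(H)=\zeta+\widehat{Y_1}$, where $\zeta$ is a linear combination of the $z_\nu$ and $Y_1$ is a polynomial in $J$. The coefficients of $Y_1$ are fixed polynomials in $\zeta_0,\zeta_1,\dots$. By Lemma~\ref{lem:shape} they are bounded and converge in probability to constants. Hence $\|Y_1-f_3(J)\|\to0$ for a fixed polynomial $f_3$. Lemma~\ref{lem:hat}(i) and \eqref{eq:QE} now give $\limsup\|\Pi_0-f_3(J)\|\le\varepsilon$. So the claim for $\sT^-$ holds, again with $O(\varepsilon)$, for
\[
f^-(u)=(f_3-f_3^2)(u)+(f_3-f_3^2)(-u).\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Fix $C$ as in Lemma~\ref{lem:shape}; then $\rho=0$ almost everywhere on $(C,\infty)$. Fix also an integer $L\ge2$. Let $\eta_x(\nu)\in\{0,1\}^{[-L,L]}$ record which of the sites $x-L,\dots,x+L$ are parts of $\nu$, and let $\PP_x$ be the law of this window. The \emph{hopping energy} at $x$ is
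\[
\mathcal E_x=\sum_\eta\sqrt{\PP_x(\eta)\,\PP_x(\eta')}\ \le\ \frac12 .
\]
The sum runs over the windows $\eta$ in which $x-1$ is occupied and $x$ is empty, and $\eta'$ is obtained by moving the particle from $x-1$ to $x$.

\subsection{A lower bound for the energy}

\begin{lemma}\label{lem:energy}
$\displaystyle\liminf_{n\to\infty}\frac1N\sum_{1\le x<CN}\mathcal E_x\ \ge\ \int_0^C\frac{\sin\pi\rho(u)}{\pi}\,du .$
\end{lemma}

\begin{proof}
Fix $M>1$. For each $n$ and $x$ let $F_x$ be an arbitrary function from the set of windows to $[1/M,M]$. For $x$ addable for $\nu$ put $t(\nu,x)=Np_x(\nu)/2$ and
\[
\view(\nu,x)=\big(x/N,\ F_x,\ \eta_x(\nu),\ t(\nu,x)\big).
\]
This is a point $(u,F,\eta,t)$ of a fixed compact space, in which $t$ ranges over $[0,\infty]$. We push $\sP^+$ and $\sT^+$ forward by $\view(\nu,x)$, and we push $\sP^-$ and $\sT^-$ forward by $\view(\nu-x,x)$. Given any subsequence, pass to a further one along which these four measures converge. Denote the limits by $\bar\sP^\pm$ and $\bar\sT^\pm$. By Lemma~\ref{lem:shape}, the $u$-marginals of $\bar\sP^\pm$ agree with $\fm^\pm$ on $(0,C)$.

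We claim that $\bar\sT^+=\bar\sT^-$. The pair $(\nu,\nu')$ with $\nu'=\nu+x-y$ contributes to the first measure at $\view(\nu,x)$. The reversed pair has the same weight and contributes to the second measure at $\view(\nu'-x,x)=\view(\nu-y,x)$. By \eqref{eq:stable}, these two points are uniformly close when $|x-y|$ is large. The remaining pairs are negligible by Proposition~\ref{prop:move}(i). This proves the claim.

By Proposition~\ref{prop:move}(ii), $\bar\sT^\pm$ is a limit in total variation of measures of the form $f(u)\bar\sP^\pm$. So $\bar\sT^\pm=w^\pm(u)\bar\sP^\pm$ for some functions $w^\pm$. Moreover $w^+(u)=v(u)+v(-u)$, which is positive almost everywhere on $\Omega$ by Proposition~\ref{prop:ergodic}(ii). It follows that, for almost every $u\in\Omega\cap(0,C)$, the measures $\bar\sP^+$ and $\bar\sP^-$ have the same conditional law $\kappa_u$ given $u$.

From the definitions of $p_x$ and $q_x$,
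\[
\frac{\PP(\nu)}N=\frac{\sP^+(\nu,x)}{t(\nu,x)}\quad(x\text{ addable}),\qquad
\frac{\PP(\nu)}N\ge t(\nu-x,x)\,\sP^-(\nu,x)\quad(x\text{ removable}),
\]
with equality in the second formula for $x\ge2$. Lower semicontinuity, the inequality of the means and \eqref{eq:dd} give
\begin{align*}
&\liminf\frac1N\sum_{1\le x<CN}\E\left[\mathbf 1_{x\text{ addable}}\,F_x\big(\eta_x(\nu)\big)+\frac{\mathbf 1_{x\text{ removable}}}{F_x\big(\eta_x(\nu-x)\big)}\right]\\
&\qquad\ge\int_{\Omega\cap(0,C)}du\int\left(d^+(u)\,\frac{F(\eta)}t+d^-(u)\,\frac t{F(\eta)}\right)d\kappa_u
\ \ge\ 2\int_0^C\frac{\sin\pi\rho(u)}\pi\,du .
\end{align*}
For $x\ge2$ the expectation equals $\sum_\eta\big(\PP_x(\eta)F_x(\eta)+\PP_x(\eta')/F_x(\eta)\big)$. Choose $F_x(\eta)$ to be $\sqrt{\PP_x(\eta')/\PP_x(\eta)}$, truncated to $[1/M,M]$. The expectation is then at most $2\mathcal E_x+1/M$. It remains to let $M\to\infty$.
\end{proof}

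\subsection{The sine process in terms of the energy}

For a finite interval $I\subset\mathbb Z$ consider the fermionic Fock space with the orthonormal basis indexed by the subsets of $I$. Let $\psi_x^*$ and $\psi_x$ be the creation and annihilation operators. A unit vector $\Psi$ has the \emph{two-point function} $K(x,y)=\langle\Psi,\psi_x^*\psi_y\Psi\rangle$, which is a matrix with $0\le K\le1$.

\begin{lemma}\label{lem:fock}
For each finite set $Z$ and each $\varepsilon>0$ there are $r$ and $\delta>0$ with the following property. If $I\supset[-r,r]$, $\rho\in[0,1]$, and $|K(x,y)-\sS_\rho(x-y)|\le\delta$ for all $|x|,|y|\le r$, then
\[
\Big|\Big\langle\Psi,\prod_{x\in Z}\psi_x^*\psi_x\,\Psi\Big\rangle-\sS_\rho[Z]\Big|\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Otherwise, by weak-$*$ compactness, we obtain a state on the algebra of canonical anticommutation relations over $\ell^2(\mathbb Z)$ whose two-point function is some $\sS_\rho$ and which violates the determinantal formula. The operator $\sS_\rho$ is an orthogonal projection. So the cyclic vector of this state is killed by the creation operators from the range of $\sS_\rho$ and by the annihilation operators from its kernel. The state is therefore the Fock vacuum of this polarization. Wick's theorem gives the determinantal formula, a contradiction.
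\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide the positive integers into consecutive blocks $I$ of length $L$. For each block let $\Psi_I$ be the unit vector whose coordinates are $\sqrt{\PP(\nu\cap I=\cdot\,)}$, and let $K_I$ be its two-point function. No signs occur in a hop between neighbouring sites. Also $I\subset[x-L,x+L]$ for each $x\in I$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:hop}
K_I(x,x-1)\ge\mathcal E_x\qquad\text{whenever }x-1,x\in I.
\end{equation}
Define
\[
k_I(\theta)=\frac1L\sum_{x,y\in I}K_I(x,y)\,e^{i(x-y)\theta}\in[0,1].
\]
In what follows, integrals in $\theta$ are taken over $[-\pi,\pi]$ with respect to $d\theta/2\pi$. Then $\rho_I=\int k_I$ is the mean density of parts in $I$, and $\mathcal E_I=\int k_I\cos\theta$ equals $\frac1L\sum_xK_I(x,x-1)$.

Let $I=I(u)$ be the block which contains $\lfloor Nu\rfloor$. Let $\mathbf 1_\rho$ be the indicator of $[-\pi\rho,\pi\rho]$, which is the Fourier transform of $\sS_\rho$. For $\rho=\rho(u)$, the functions $\cos\theta-\cos\pi\rho$ and $\mathbf 1_\rho-k_I$ have the same sign. Hence
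\[
\int|\cos\theta-\cos\pi\rho|\;|k_I-\mathbf 1_\rho|=\frac{\sin\pi\rho}\pi-\mathcal E_I+(\rho_I-\rho)\cos\pi\rho .
\]
Integrate this over $u\in(0,C)$. The last term tends to $0$ by the weak-$*$ convergence in Lemma~\ref{lem:shape}. Inequality \eqref{eq:hop} misses only one site in each block. So by Lemma~\ref{lem:energy} the upper limit of the whole integral is at most $C/L$.

We have $|\cos\theta-\cos\pi\rho|\ge2\sin^2(\delta/2)$ whenever $\big||\theta|-\pi\rho\big|\ge\delta$. Consequently $\Delta(u)=\int|k_{I(u)}-\mathbf 1_{\rho(u)}|$ satisfies
\begin{equation}\label{eq:Delta}
\lim_{L\to\infty}\ \limsup_{n\to\infty}\int_0^C\Delta(u)\,du=0 .
\end{equation}
Note that $|\rho_I-\rho(u)|\le\Delta(u)$, so that $\int|k_I-\mathbf 1_{\rho_I}|\le2\Delta(u)$.

Let $S$ be the compression of $\sS_{\rho_I}$ to $I$. Both $K_I$ and $S$ lie between $0$ and $1$. Therefore
\[
\sum_{x,y\in I}|K_I(x,y)-S(x,y)|^2\le\Tr K_I+\Tr S-2\Tr K_IS=L\int|k_I-\mathbf 1_{\rho_I}|\le2L\Delta(u)
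\]
for every $u$ with $I(u)=I$.

Given $Z$ and $\varepsilon$, take $r$ and $\delta$ from Lemma~\ref{lem:fock}. Its hypothesis, centered at $x\in I$ and with the density $\rho_I$, fails for at most $2r+2(2r+1)\delta^{-2}L\Delta(u)$ sites $x$ of the block. At all other sites
\[
\big|\PP(x+Z\subset\nu)-\sS_{\rho_I}[Z]\big|\le\varepsilon .
\]
The function $\rho\mapsto\sS_\rho[Z]$ is Lipschitz. It follows that
\[
\int_0^C\Big|\PP\big(\lfloor Nu\rfloor+Z\subset\nu\big)-\sS_{\rho(u)}[Z]\Big|\,du\le C\varepsilon+\frac{2rC}L+C'\int_0^C\Delta(u)\,du+o(1),
\]
where $C'$ depends only on $Z$, $r$ and $\delta$. The range $u>C$ contributes $O(1/N)$. By \eqref{eq:Delta}, the theorem follows on letting first $n\to\infty$, then $L\to\infty$, and finally $\varepsilon\to0$.
\end{proof}

\end{document}
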